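\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\trace}{trace}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\bew}{\noindent\underline{Proof.}\ }
\newcommand{\eb}{\phantom{zzz}\hfill{$\square$}\smallskip}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}

\begin{document}
\begin{center}
{\Large\bf On the characteristic polynomials of large automorphisms
of extremal lattices of dimension 48.}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\sc Abstract.}
{\small Nebe classified the extremal even unimodular lattices of dimension 48
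with an automorphism of order $m$, $\varphi(m)>24$. Her proof consists of a
reduction to ideal lattices and a machine enumeration. We simplify this proof
only in part. The reduction is replaced by a short argument from Blichfeldt's
bound, which also closes a gap, and all but 17 orders and 18 characteristic
polynomials are excluded by hand. The enumeration for these 18 polynomials
is not replaced.}

\section{Introduction}

An even unimodular lattice of dimension 48 has minimum at most 6 and is called
extremal if this value is attained. Examples are the lattices $P_{48p}$,
$P_{48q}$, $P_{48n}$ and $P_{48m}$ (\cite{SPLAG}, \cite{cyclo}, \cite{fourth}).
If an automorphism $\sigma$ has order $m\equiv 2\pmod 4$, then $\sigma^2$ has
odd order with the same value of $\varphi$. So we always assume that $m$ is odd
or divisible by 4. With this convention, which suppresses the orders 94, 130
and 138, the main result of \cite{Nebe} reads as follows.

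\begin{theorem}[Nebe]\label{nebe}
If an extremal even unimodular lattice $L$ of dimension $48$ has an automorphism
of order $m$ with $\varphi(m)>24$, then $L\cong P_{48q}$ and $m=47$, or
$L\cong P_{48p}$ and $m\in\{69,132\}$, or $L\cong P_{48n}$ and
$m\in\{65,104,120\}$.
\end{theorem}

The only proof I know is the one in \cite{Nebe}; its method is developed further
in \cite{fourth}, \cite{dim72} and \cite{KN}. Its first half restricts the
automorphisms of prime order, in order to show that the cyclotomic polynomial
$\Phi_m$ divides the characteristic polynomial $\chi_\sigma$. This takes the
Cohn--Elkies bounds, the classification of several genera of modular lattices,
of Hermitian unimodular lattices up to rank 15 and of unimodular lattices up to
dimension 25, and many orbit computations. The second half enumerates ideal
lattices and their gluings with Magma.

\emph{I have not found a new proof of the whole of Theorem \ref{nebe}.}
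This paper replaces the reduction in the first half, and the computations for
$m=49,63,80,88,96,108$. What is still needed from \cite{Nebe} is stated in
Section \ref{rest}.

The main observation is that the automorphisms of prime order need not be
classified. If the fixed lattice of one of them has dimension $d$ and determinant
$p^s$, then $d-s\le 18$, and this inequality lets us build up $\Phi_m$ one prime
at a time. The argument also closes a gap. The proof of Corollary 4.13 in the
arXiv version of \cite{Nebe} assumes that a missing factor $\Phi_m$ is detected
by a power of $\sigma$ whose order is a product of two primes. The minimal
polynomial $\Phi_{15}\Phi_{21}\Phi_{35}$ shows that this is not true of every
matrix of finite order.

Apart from textbook facts we use Blichfeldt's bound, Kneser's list of unimodular
lattices of dimension 16, and the class numbers of $\Q[\zeta_{49}]$,
$\Q[\zeta_{80}]$ and some of their subfields. From these we prove the following,
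without using any result of \cite{Nebe}.

\begin{theorem}\label{main}
Let $\sigma$ be an automorphism of order $m$, $\varphi(m)>24$, of an extremal
even unimodular lattice $L$ of dimension $48$. Then $\chi_\sigma=\Phi_m\psi$.
Either $\psi=1$ and
$$m\in\{65,104,105,112,140,144,156,168,180\},$$
or $(m,\psi)$ occurs in the table below. In the second case
$L\cap\ker\psi(\sigma)$ is the fixed lattice of $\sigma^{m/p}$ and has
determinant $p^s$.
$$\begin{array}{|c|ccccccccc|}
\hline
m&47&55&69&75&92&100&120&120&132\\
\psi&\Phi_1^2&\Phi_5^2&\Phi_3^2&\Phi_{15}&\Phi_4^2&\Phi_{20}&\Phi_{40}
&\Phi_{24}^2&\Phi_{12}^2\\
p^s&47&11^4&23^2&5^8&23^2&5^8&3^{16}&5^8&11^4\\
\hline
\end{array}$$
\end{theorem}

\section{Bounds on the determinant.}

Blichfeldt \cite{Bl} proved that the Hermite constant satisfies
$\gamma_n\le\frac2\pi\Gamma(2+\frac n2)^{2/n}$. This bound is also applied to
fixed lattices in \cite{dim72}. It says that an $n$-dimensional lattice of
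minimum $\ge6$ has determinant at least
$$B(n):=\frac{(3\pi)^n}{\Gamma(2+n/2)^2}.$$
From $B(0)=1$ and $B(n)=9\pi^2(1+n/2)^{-2}B(n-2)$ one gets
{\small
$$\begin{array}{|c|cccccccccccc|}
\hline
n&2&4&6&8&10&12&14&16&18&20&22&24\\
B(n)>&22&219&1200&4300&10600&19300&26800&29400&26100&19100&11800&6200\\
\hline
\end{array}$$}%
The function $\log B$ is concave. So on any interval $B$ is smallest at an
endpoint, and $B(n)^{1/n}$ is decreasing. In particular, for $n\ge1$,
\begin{equation}\label{small}
B(n)>3^n\ \ (n\le6),\qquad B(n)>2^n\ \ (n\le14),\qquad
B(n)>3^{n/2}\ \ (n\le18).
\end{equation}

\section{Automorphisms of even unimodular lattices.}

Let $L$ be even unimodular and let $g\in\Aut(L)$ have prime order $p$. Write $K$
for the fixed lattice of $g$ and $M$ for its orthogonal complement in $L$. Put
$d:=\dim K$ and $(p-1)z:=\dim M$. The orthogonal projections map $L$ onto $K^\#$
and onto $M^\#$. They induce isomorphisms
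$$D:=L/(K\perp M)\cong K^\#/K\cong M^\#/M$$
that respect the centralizer of $g$. Moreover
$$pK^\#=(1+g+\dots+g^{p-1})L\subseteq K,\qquad (1-g)M^\#=(1-g)L\subseteq M .$$
So $|D|=p^s$ with $s\le\min(z,d)$. The numbers $p,z,d,s$ form the \emph{type} of
$g$ in the sense of \cite{Nebe}.

Both consequences in the next lemma are known (\cite[Lemma 4.3]{Nebe},
\cite{Bayer}), and the alternating form in its proof is classical.

\begin{lemma}\label{square}
Let $N$ be an even lattice and $h\in\Aut(N)$. If $1-h$ is injective and
$(1-h)N^\#\subseteq N$, then $[N:(1-h)N^\#]$ is a square. In particular
$s\equiv z\pmod2$, and $\chi_\sigma(1)$ is a square for all $\sigma\in\Aut(L)$.
\end{lemma}

\bew
The sum of $(1-h)^{-1}$ and its adjoint $(1-h^{-1})^{-1}$ is 1. Hence
$((1-h)^{-1}x,x)=\frac12(x,x)\in\Z$ for $x\in N$, and $((1-h)^{-1}x,y)+\Z$ is an
alternating form on $N$. Its radical is $(1-h)N^\#$. A finite abelian group with
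a non-degenerate alternating form has square order. For $(N,h)=(M,g)$ the index
is $p^{z-s}$. For $(N,h)=(L,\sigma)$ it is $\chi_\sigma(1)$, if this is not 0.
\eb

For $\sigma\in\Aut(L)$ of order $m$ put $V_j:=\ker\Phi_j(\sigma)\le\Q L$. Write
$m=p^ak$ with $a\ge1$ and $p\nmid k$, and take $g=\sigma^{m/p}$. For $j\mid k$ let
$$W_j:=\ker\Phi_j(\sigma^{p^a})=V_j\perp V_{jp}\perp\dots\perp V_{jp^a}.$$
On the last summand $g$ has no fixed vector $\ne0$; call its dimension
$(p-1)z_j$. On the other summands $g$ is trivial; call their total dimension $d_j$.

\begin{lemma}\label{blocks}
We have $s\le\sum_{j\mid k}\min(z_j,d_j)$. In particular, if $V_m=0$, then
$\dim W_k\le d-s$.
\end{lemma}

\bew
The projections onto the $W_j$ lie in $\Z[\frac1k][\sigma]$. So they decompose
$\Z_p\otimes K^\#$, $\Z_p\otimes M^\#$ and $D$. The $j$-th component of $D$ is a
quotient of the $j$-th components of $K^\#/pK^\#$ and of $M^\#/(1-g)M^\#$, whose
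dimensions over $\F_p$ are $d_j$ and $z_j$. If $V_m=0$, then $z_k=0$ and
$d_k=\dim W_k$, so $s\le d-\dim W_k$.
\eb

\subsection{Prime order automorphisms in dimension 48.}

From now on $L$ is extremal of dimension 48. Both $K$ and $M$ have determinant
$p^s$, so $p^s\ge B(d)$ and $p^s\ge B(48-d)$. In particular
\begin{equation}\label{det}
p^s>1200\ \mbox{ if }6\le d\le42,\qquad p^s>4300\ \mbox{ if }8\le d\le40.
\end{equation}

\begin{prop}\label{prime}
Let $g\in\Aut(L)$ have prime order $p$.
\begin{itemize}
\item[(a)] If $p$ is odd, then $d\le28$. If $p=2$, then $d=0$ or $15\le d\le33$.
\item[(b)] $d-s\le18$.
\item[(c)] Either $p\le13$, or $(p,d,s)$ is $(23,4,2)$ or $(47,2,1)$.
\item[(d)] If $p\in\{3,5\}$, then $d=0$ or $d\ge8$.
\item[(e)] $(p,d)\ne(3,12)$. If $(p,d)$ is $(3,16)$ or $(5,8)$, then
$\frac1{\sqrt p}K$ is even unimodular.
\end{itemize}
\end{prop}

\bew
(a) Let $n=48-d>0$. For odd $p$ we have $B(n)\le p^{n/(p-1)}\le3^{n/2}$ and $n$
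is even. For $p=2$ we have $B(n)\le2^n$ and $B(d)\le2^d$. Now use (\ref{small}).

(b) We may assume $d\ge19$, so $p^s>4300$ by (a) and (\ref{det}).
For $p=2$ this gives $s\ge13$, which suffices if $d\le31$. If $d\in\{32,33\}$,
then $2^s\ge B(48-d)>2^{14}$, so $s\ge15$.
For odd $p$ the inequalities $(p-1)z\le28$ and $p^z>4300$ force $p\le5$.
If $p=5$, then $z\ge s\ge6$ and hence $d\le24$.
If $p=3$, then $s\ge8$, which suffices if $d\le26$. For $d=28$ we have $z=10$
and $3^8<B(20)$, so $s=10$ by Lemma \ref{square}.

(c) Let $p\ge17$. If $z\ge3$, then $p=17$, $z=3$ and $d=s=0$, against Lemma
\ref{square}. So $z\le2$ and $p^s\le23^2$. By (a) and (\ref{det}) we get $d<6$,
which leaves $(p,d)=(23,4)$ and $(47,2)$. The table gives $s=z$.

(d) For $p=3$ use $B(d)\le3^d$ and (\ref{small}). For $p=5$ we only need to
exclude $d=4$. Then $z=11$, so $s\le3$ by Lemma \ref{square}, but $5^3<B(4)$.

(e) In all three cases $z$, $s$ and $d/2$ are even, and $K$ has level $p$. So the
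theta series $\sum_{x\in K}q^{(x,x)/2}=1+O(q^3)$ is a modular form of weight
$d/2$ and trivial character for $\Gamma_0(p)$. By the valence formula a non-zero
form of this kind vanishes at $\infty$ to order at most $(p+1)d/24<3$. The theta
series therefore equals the Eisenstein series $E_{d/2}(p\tau)$. For $d=12$ this
is $1-504q^3-\dots$, which is absurd. In the other two cases $\frac1{\sqrt p}K$
is even, and its determinant $p^{s-d}\le1$ must be 1.
\eb

\subsection{Automorphisms of composite order.}

\begin{theorem}\label{Phi}
Let $\sigma\in\Aut(L)$ have order $m$. If $m$ has at most two prime divisors or if
$\varphi(m)>24$, then $\Phi_m$ divides $\chi_\sigma$.
\end{theorem}

\bew
Let $m$ be minimal among the counterexamples, so $V_m=0$ and $m$ is not a prime
power. For each decomposition $m=p^ak$ as above, Lemma \ref{blocks} and
Proposition \ref{prime}(b) give
$$\dim W_k\le18 .$$
If $m$ has two prime divisors, choose $k$ odd. Then $W_k$ is the orthogonal
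complement of the fixed space of an element of odd prime order. So
$\dim W_k\ge20$ by Proposition \ref{prime}(a), a contradiction.

Thus $m=q_1\cdots q_r$ with $r\ge3$ pairwise coprime prime powers, ordered so that
$2\le\varphi(q_1)\le\dots\le\varphi(q_r)$. Take $k=m/q_1$. Either $k$ has two
prime divisors or $\varphi(k)\ge2\cdot4\cdot6$. So $W_k\ne0$ by the minimality of
$m$, and therefore $\varphi(k)\le18$ and $r=3$. If $\varphi(q_2)=2$, then
$q_1q_2=12$ and $\varphi(q_3)=8$, which is impossible for an odd prime power
$q_3$. Hence $\varphi(q_2)=\varphi(q_3)=4$ and $m=120$.

For $j\mid15$ put $a_j:=\dim V_{8j}$ and $b_j:=\dim(V_j+V_{2j}+V_{4j})$. These
eight numbers add up to 48, and $a_{15}=0$. The case of two primes, applied to
$\sigma^3$, $\sigma^5$ and $\sigma^8$, shows that $a_5\ge16$, $a_3\ge8$ and
$b_{15}\ge8$. So (\ref{det}) applies to $\sigma^{60}$ and to $\sigma^{40}$.
For $\sigma^{60}$ Lemma \ref{blocks} yields
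$$13\le s\le\min(a_1,b_1)+b_3+b_5 .$$
Hence $a_1+a_3+a_5+b_{15}\le35$. All four terms are multiples of 4, so they are
$0,8,16,8$. It follows that $b_3+b_5\ge13$ and $b_1\le3$. Now apply Lemma
\ref{blocks} to $\sigma^{40}$, using $d_j$ for $j\mid8$ and $z_j$ for the other
divisors $j$ of 40. This gives the contradiction
$$8\le s\le a_1+b_1+\tfrac12(a_{15}+b_{15})\le7 .$$
\eb

\section{Lattices with a large automorphism}

\subsection{Two families of ideal lattices}

Let $F=\Q[\zeta_m]$, with ring of integers $\OO$ and maximal real subfield $F^+$.
A lattice with an automorphism of characteristic polynomial $\Phi_m$ is an
\emph{ideal lattice}: a fractional ideal of $F$ with a form
$\trace_{F/\Q}(\lambda x\overline y)$, where $\lambda\in F^+$ is totally positive
(see \cite{Bayer}). As in \cite{dim72}, it is enough to look at one ideal class
from each Galois orbit. For $m=49$ and $m=80$ there are only two orbits.

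We quote the following class numbers, none of which depends on the Riemann
hypothesis. The fields $\Q[\zeta_{49}]$ and $\Q[\zeta_{80}]$ have class number 43
and 5 (\cite{Masley}, \cite{Linden}, and the tables in \cite{Wa}). The maximal
subfields of $\Q[\zeta_{49}]$, of degree 6, 14 and 21, have class number 1
(\cite{Ya}, \cite{Linden}). The quadratic subfields of $\Q[\zeta_{80}]$ have class
number at most 2.

\begin{prop}\label{ideal}
Let $(m,p)=(49,7)$ or $(80,5)$ and $\eta:=\zeta_p$. Every ideal lattice $N$ in $F$
with $(1-\eta)N^\#=N$ has minimum at most $4$.
\end{prop}

\bew
Put $E:=\Q[\eta]$ and $e:=[F:E]$, so $e=7$ or $8$. Choose $\rho\in F$ with
$\rho^7=\eta$, respectively $\rho^8=-1$. Let $r:=\eta-\eta^{-1}$,
$u:=\eta+\eta^{-1}$ and
$$b(x,y):=\tfrac1{ep}\trace_{F/\Q}(r\overline r\,x\overline y).$$
With this form $\OO=\bigoplus_{j=0}^{e-1}\rho^j\Z[\eta]$ is an orthogonal sum of
$e$ root lattices $A_{p-1}$, and its dual is $(1-\eta)^{-1}\OO$. The roots in
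$\Z[\eta]$ are the units $(\eta^i-\eta^j)/r$, $i\not\equiv j\pmod p$. Among them
are 1 and $u$.

\smallskip\noindent
{\bf (A)} \emph{There are at most two isometry classes of lattices $N$.}
Write $N$ as an ideal $J$ with the form $b(\lambda x,y)$. The hypothesis says
that $\lambda J\overline J=\OO$. So $\lambda$ is a local norm for $F/F^+$ at the
infinite and at the unramified places. At most one finite place ramifies, so
$\lambda$ is a norm from $F$ by the product formula and Hasse's norm theorem.
Replacing $J$ by a multiple we may assume $\lambda=1$. Then $N$ is
$$N_\fc:=(\fc\,\overline\fc^{\,-1},b)$$
for some ideal $\fc$. Multiplication by $c/\overline c$ is an isometry for all
$c\in F^*$, and the Galois conjugates of $r$ are unit multiples of $r$. So up to
isometry $N_\fc$ only depends on the Galois orbit of the class of $\fc$.

The class number $h$ of $F$ is a prime not dividing $[F:\Q]$. If
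$H\le\Gal(F/\Q)$ acts trivially on the class group, then the norm to the fixed
field $F^H$ is injective on the class group, so $h$ divides the class number of
$F^H$. By the values quoted above, the image of $\Gal(F/\Q)$ in $\F_h^*$ has order
42, respectively 4. Hence the non-trivial classes form one orbit.

\smallskip\noindent
{\bf (B)} \emph{Short vectors.}
The lattice $N_\OO$ has minimum 2. The element $\alpha:=1-u\rho^2$ is a sum of
two orthogonal roots, so $b(\alpha,\alpha)=4$, and $\alpha$ lies in $N_\fb$ for
each integral ideal $\fb$ dividing $\alpha$. It remains to find a non-principal
divisor.

We have $(\alpha)=\fa\fb$ with prime ideals $\fa\ne\overline\fa$ and
$\fb\ne\overline\fb$. Indeed, for $m=49$ the norm of $\alpha$ to $E$ is
$1-\eta^2u^7$. Its norm to $\Q[u]$ is $943u^2-742u-516$, and its norm to $\Q$ is
$96727=197\cdot491$. Both factors are primes $\equiv1\pmod{49}$.
For $m=80$ the element $\alpha$ lies in $\Q[\zeta_{40}]$, and its norm from there
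to $E$ is $1+u^4=3u^2$. The order of 3 is 4 both modulo 40 and modulo 80. So
$\alpha$ generates a prime ideal of $\Z[\zeta_{40}]$, which splits in $F$.
Neither factor is self-conjugate, as $-1$ is not a power of 3 modulo 80.

\smallskip\noindent
{\bf (C)} \emph{The ideal $\fb$ is not principal.}
Suppose that $\fb=(\beta)$. Then $\alpha':=\alpha\overline\beta/\beta\in\OO$
generates $\fa\overline\fb$, and
$$\alpha'\overline{\alpha'}=\alpha\overline\alpha
=1+u^2-u\rho^2-u\rho^{-2}\notin E .$$
So $b(\alpha',\alpha')=4$, and $\alpha'$ does not lie in a single summand of
$\OO$. Hence $\alpha'=\rho^i(v+w\rho^j)$ with roots $v,w\in\Z[\eta]$ and
$e\nmid j$. Compare the components of $\alpha'\overline{\alpha'}$ in
$F=\bigoplus_{l=0}^{e-1}\rho^lE$. This gives $j\equiv\pm2\pmod e$, so we may
arrange that $j=2$, and then
$$v\overline v+w\overline w=1+u^2,\qquad w\overline v=-u .$$
Thus $v\overline v\in\{1,u^2\}$ and $w/v=-u^{\pm1}$. So $\fa\overline\fb$ equals
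$(\alpha)=\fa\fb$ or $(\overline\alpha)=\overline\fa\,\overline\fb$, a
contradiction.
\eb

\subsection{Subideal lattices}

As in \cite[Section 2]{dim72}, we embed a fixed lattice into a unimodular one when
its discriminant group splits.

\begin{lemma}\label{over}
Let $K$ be an even lattice, $\sigma\in\Aut(K)$ and $p$ an odd prime. Assume that
$K^\#/K\cong\F_p[X]/(ff^*)$, where $X$ acts as $\sigma$ and $f$ is coprime to its
reciprocal polynomial $f^*$. Then there is a $\sigma$-invariant even unimodular
lattice $U\supseteq K$ with $U/K\cong\F_p[X]/(f)$.
\end{lemma}

\bew
In $K^\#/K$ the orthogonal space of the kernel of $f(\sigma)$ is the image of
$f(\sigma^{-1})$, which is this kernel again. Its preimage $U$ is therefore
unimodular. It is even because $[U:K]$ is odd.
\eb

\begin{lemma}\label{E8}
Let $\sigma$ be an automorphism of the root lattice $E_8$ with $\sigma^4=-1$.
Every $\sigma$-invariant sublattice $K$ with $E_8/K\cong\F_{11}[X]/(X^2+3X-1)$ has
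minimum at most $4$.
\end{lemma}

\bew
The 2-group $\langle\sigma\rangle$ fixes one of the 135 sublattices $D_8$ of
$E_8$. So $\sigma$ is a signed permutation of the coordinates, and it consists of
two negative 4-cycles. We thus identify $\Z^8$ with $\Z[\zeta]^2$, where
$\zeta=\zeta_8$ acts as $\sigma$ and $1,\zeta,\zeta^2,\zeta^3$ are orthonormal.
Reduce $\Z[\zeta,\frac12]$ to $\F_{121}$ by $\zeta+\zeta^3\equiv-3$. Then $K$ is
the kernel of a linear form $(x,y)\mapsto c_1x+c_2y\in\F_{121}$ on $E_8$. If
$c_1c_2=0$, then $K$ contains $(2,0)$ or $(0,2)$. So it suffices to write each
element of $\F_{121}^*$ as $x/y$ with $(x,y)\in E_8$ of norm at most 4.

Write the group $\F_{121}^*/\langle\zeta\rangle$ of order 15 additively. The class
$A$ of $\sqrt2=\zeta-\zeta^3$ has order 5. The class $C$ of $1+\sqrt2$ has order
3, since $(1+\sqrt2)^{12}\equiv-1$ and $(1+\sqrt2)^4=17+12\sqrt2\not\equiv\pm1$.
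From $(1\pm\zeta)^2=\zeta\sqrt2(1\pm\sqrt2)$ we see that $1\pm\zeta$ has class
$3A\mp C$. The following vectors of $D_8$ have norm at most 4.
$$\begin{array}{|c|ccccc|}
\hline
(x,y)&(1,1)&(1+\sqrt2,1)&(1+\zeta+\zeta^3,1)&(1-\zeta-\zeta^3,1)
&(1\pm\zeta,\sqrt2)\\
x/y&0&C&2A&4A&2A\mp C\\
\hline
\end{array}$$
We may multiply $x$ by powers of $\zeta$ and interchange $x$ and $y$. This covers
all of $\F_{121}^*$ outside the four classes $\pm A\pm C$. For these take
$$x=\tfrac12\zeta^j\bigl(\zeta^2+\delta(3+\zeta+\zeta^3)\bigr),\qquad
y=(1\pm\zeta)^{-1}=\tfrac12(1\mp\zeta+\zeta^2\mp\zeta^3)$$
with $j\in\Z$ and $\delta\in\{1,-1\}$. The vector $(x,y)$ lies in
$(\frac12+\Z)^8$ and has norm 4. The two choices of $\delta$ differ by an integral
vector of norm 11, so one of them gives a vector of $E_8$. The ratio
$x/y\equiv\zeta^{j+2}(1\pm\zeta)/2$ does not depend on $\delta$ and runs through
the classes $A\mp C$. Interchanging $x$ and $y$ gives the last two classes.
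\eb

\noindent\underline{Proof of Theorem \ref{main}.}\
By Theorem \ref{Phi} we have $\chi_\sigma=\Phi_m\psi$, so $\varphi(m)\le48$. The
solutions of $\varphi(m)=48$ are the nine values listed. If $\varphi(m)<48$, then
Proposition \ref{prime}(c) leaves
$$m\in\{47,49,55,63,64,69,75,80,88,92,96,100,108,120,132\},$$
and $\deg\psi\le16$. For a prime $p\mid m$ let $d(p)$ be the dimension of the fixed
space of $\sigma^{m/p}$. If $p^a$ is the $p$-part of $m$, then
$$d(p)\le\deg\psi\quad\mbox{and}\quad d(p)\equiv48\pmod{\varphi(p^a)}.$$
Once $p$ is chosen, the symbols $K,M,D,z,s$ refer to $g=\sigma^{m/p}$. If
$d(p)=\deg\psi$, then $M$ is an ideal lattice in $\Q[\zeta_m]$, and so
$D\cong M^\#/M$ is a cyclic $\Z[\zeta_m]$-module.

We first show that $\sigma^{m/2}=-1$ if $4\mid m$. Otherwise $d(2)=16$ by
Proposition \ref{prime}(a). Then $s$ is even and $2^s\ge B(16)>2^{14}$, so $s=16$.
Thus $\frac1{\sqrt2}K$ is unimodular of dimension 16 and minimum $\ge3$. But all
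unimodular lattices of this dimension have minimum $\le2$ \cite{Kn}. So for even
$m$ all factors $\Phi_j$ of $\psi$ have $m/j$ odd.

\smallskip\noindent
{\bf m=64, 96, 108:} For $m=64$ the congruence contradicts $d(2)=0$. For $m=96$ we
get $\psi=\Phi_{32}$ and $\chi_\sigma(1)=2$, against Lemma \ref{square}. For
$m=108$ we get $d(3)=12$, against Proposition \ref{prime}(e).

\smallskip\noindent
{\bf m=49:} Here $d(7)=6$ and $z=7$. As $s\le6$ is odd and $7^3<B(6)$, we have
$s=5$ and $M=(1-\sigma)^5M^\#$. The sublattice $N=(1-\sigma)M$ satisfies
$(1-\sigma^7)N^\#=N$, so it has minimum $\le4$ by Proposition \ref{ideal}.

\smallskip\noindent
{\bf m=80:} Here $\psi=\Phi_{16}^2$. For $p=5$ we get $d(5)=16$ and $z=8$. As $s$
is even and $5^6<B(16)$, we have $s=z$. So $M=(1-g)M^\#$ has minimum $\le4$ by
Proposition \ref{ideal}.

\smallskip\noindent
{\bf m=63:} We have $d(3)\in\{0,6,12\}$, so $d(3)=0$ by Proposition
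\ref{prime}(d),(e), and $\psi=\Phi_9^2$. For $p=7$ we get $d(7)=12$ and $s=z=6$,
since $7^5<B(12)$. Thus
$$D\cong\Z[\zeta_{63}]/(1-\zeta_7)\cong\F_7[X]/\bigl((X^3-2)(X^3-4)\bigr).$$
Lemma \ref{over} produces an even unimodular lattice of dimension 12, which does
not exist.

\smallskip\noindent
{\bf m=55, 88, 132:} Take $p=11$. Then $d(11)=8$ and $s=z=4$, since $11^3<B(8)$.
So $D\cong\F_{11}[X]/(\Phi_{m/11})$, and $\Phi_{m/11}$ divides $\psi$ by Lemma
\ref{blocks}. For $m=88$ we have $\psi=\Phi_8^2$ and
$$\Phi_8\equiv(X^2+3X-1)(X^2-3X-1)\pmod{11},$$
so Lemmas \ref{over} and \ref{E8} exclude this order. For $m=55$ and $m=132$ we get
$d(5)\le4$, respectively $d(3)\le4$. By Proposition \ref{prime}(d) this dimension
is 0, so $\psi=\Phi_{m/11}^2$.

\smallskip\noindent
{\bf m=47, 69, 92:} The degree of $\psi$ and the equations $d(3)=0$ for $m=69$
(Proposition \ref{prime}(d)) and $d(2)=0$ for $m=92$ give $\psi=\Phi_1^2$,
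$\Phi_3^2$, $\Phi_4^2$. The determinants are in Proposition \ref{prime}(c).

\smallskip\noindent
{\bf m=75, 100:} Take $p=5$. Then $d(5)=8$, so $K\cong\sqrt5E_8$ by Proposition
\ref{prime}(e). The module $K/5K\cong D$ is cyclic and annihilated by
$\Phi_m\equiv\Phi_{m/25}^{20}\pmod5$. So $\psi$ is square-free in $\Q[X]$, and
its only possible factors are $\Phi_{m/25}$ and $\Phi_{m/5}$. These have degree 2
and 8, hence $\psi=\Phi_{m/5}$.

\smallskip\noindent
{\bf m=120:} The factors of $\psi$ are among $\Phi_8,\Phi_{24},\Phi_{40}$. Take
$p=3$. If $\psi=\Phi_{40}$, then $s=16$ by Proposition \ref{prime}(e). If $\psi$ is
$\Phi_8^4$ or $\Phi_8^2\Phi_{24}$, then $d(3)\in\{16,8\}$ and $s\le4$ by Lemma
\ref{blocks}, against (\ref{det}). There remains $\psi=\Phi_{24}^2$, where $p=5$
gives $s=8$ as for $m=80$.
\eb

\subsection{The remaining enumeration}\label{rest}

To pass from Theorem \ref{main} to Theorem \ref{nebe} one has to list, for each of
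the 18 polynomials, the ideal lattices $L\cap V_m$ of the given determinant and
their invariant gluings with the fixed lattice, and to identify the extremal
results. This finite computation is carried out with Magma in
\cite[Section 5]{Nebe}. It finds no extremal lattice for
$$m=55,\ 75,\ 92,\ 100,\ 105,\ 112,\ 140,\ 144,\ 156,\ 168,\ 180$$
or for $\chi_\sigma=\Phi_{120}\Phi_{24}^2$. For the other six polynomials it finds
only the lattices named in Theorem \ref{nebe}. For $m=55,69,132$ it also uses the
uniqueness of the fixed lattice \cite[Theorem 4.4]{Nebe}.

This computation is a substantial part of the proof of Theorem \ref{nebe}, and it
contains all the uniqueness statements. I have neither replaced nor repeated it.

\end{document}
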